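\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\co}{\colon}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Epipelagic L-packets from a single cocycle]{Epipelagic L-packets for unitary groups from a single cocycle}
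\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Ronchetti and Tsai determined how a family of epipelagic representations of the ramified unitary group $\mrm{U}_n$, with $n$ odd, is divided among Kaletha's $L$-packets. We give a short proof of their theorem in which neither the toral invariant nor the $L$-embedding is evaluated. A single vector of signs records both the relative position of two stable functionals and the ratio of their toral invariants. The same argument describes the packets for even $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Feng, Ronchetti and Tsai \cite{FRT} which sorts a family of \emph{epipelagic representations} of a ramified unitary group $\mrm{U}_n$ into $L$-packets. These are supercuspidal representations $\rho_{\lambda,\psi}$, built by the method of Reeder and Yu \cite{RY14} from a stable functional $\lambda$ and a character $\psi$ of its finite stabilizer $C_\lambda$. As in \cite{FRT}, the $L$-packets are those constructed by Kaletha \cite{Kal15}, with the members that live on inner forms discarded.

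\subsection{The work of Kaletha and of Feng--Ronchetti--Tsai}

Kaletha's construction has two delicate ingredients, an $L$-embedding and a toral invariant. Feng, Ronchetti and Tsai evaluate both. For the first they use the cochains of Langlands and Shelstad, Gauss sums and the Hasse--Davenport relation, and for the second they use discriminants of trace forms. A further calculation with discriminants locates $\lambda$ relative to a Kostant--Weierstrass section. Their theorem comes from comparing the three resulting formulas.

Two later works are close to this one. Tam \cite{Tam26} uses covering types and M{\oe}glin's theory to find the endoscopic lifts of epipelagic representations of classical groups, including ramified unitary groups of either parity, and compares his results with \cite{FRT}. His packets are defined by these lifts rather than by Kaletha's recipe. Fintzen, Kaletha and Spice \cite{FKS23} relate the toral invariants of different tori in great generality, by means of a sign character on the stabilizer of a point of the building. We need neither result.

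\subsection{Outline of results}

If $\lambda$ and $\lambda'$ are stably conjugate, then $C_\lambda = C_{\lambda'}$ canonically, and their relative position is an element $[\lambda-\lambda']$ of the character group $C_\lambda^\vee$. We write this group additively; it is killed by $2$. The definitions are recalled in \S\ref{sec: reps}.

\begin{thm}\label{main}
Let $n \geq 1$. The representations $\rho_{\lambda,\psi}$ and $\rho_{\lambda',\psi'}$ of $\mrm{U}_n$ belong to a common $L$-packet if and only if $\lambda$ and $\lambda'$ are stably conjugate and
\[
\psi' - \psi = n\,[\lambda-\lambda'] \quad \text{in } C_\lambda^\vee .
\]
\end{thm}

For odd $n$ the equation is $\psi'-\psi = [\lambda-\lambda']$, which is \cite[Theorem 1.9]{FRT}. If we fix any base point $\lambda_0$ in the stable orbit and abbreviate $[\lambda-\lambda_0]$ to $\lambda$, it becomes $\lambda+\psi=\lambda'+\psi'$, which is \cite[Theorem 1.3]{FRT}. For even $n$ it is just $\psi=\psi'$.

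Here is the idea. The $L$-embedding is the same for all members of a packet, so its value is irrelevant to the question. View $\lambda$ and $\lambda'$ as self-adjoint matrices with the same set $\Delta$ of eigenvalues, lift them to the local field, and let $g$ carry an orthonormal eigenbasis of one lift to an orthonormal eigenbasis of the other. If $\sigma$ is Frobenius, then $t=g^{-1}\sigma(g)$ is a vector of signs $(t_a)_{a\in\Delta}$ with product $1$. An element $c \in C_\lambda$ splits $\Delta$ into two parts $A$ and $B$. By definition $[\lambda-\lambda'](c)=\prod_{a\in A}t_a$, while conjugation by $g$ changes the toral character at $c$ by
\[
\prod_{a\in A,\ b\in B} t_a t_b = \Big(\prod_{a \in A} t_a\Big)^{n}.
\]
Sections \ref{sec: notation}--\ref{sec: LLC} recall definitions, and the proof occupies \S\S\ref{ssec: torus}--\ref{ssec: assembly}. It uses no result of \cite{FRT}. In \S\ref{ssec: cor} we draw the consequences for the full packets and for $\SU_n$. We do not rederive the explicit formulas of \cite{FRT} for the Langlands parameters.

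\begin{remark}
The description of a packet by a stable class of characters of tori is Kaletha's. So is the device of using only the dependence of the $L$-embedding on wild inertia, which appears in \cite{Kal13}. Equation \eqref{eq: one root} below is a special case of his formula for the variation of the toral invariant in a stable class \cite[\S 4.2]{Kal15}; we prove it from the definition. The ratio in Proposition \ref{prop: toral} agrees with the one obtained from explicit formulas in \cite{FRT}, where its triviality for even $n$ is already observed. Our contribution is the direct comparison through $t$, which replaces the three calculations of \cite{FRT}.
\end{remark}

\section{Notation}\label{sec: notation}

\begin{itemize}
\item $F$ is a non-archimedean local field with ring of integers $\OO$ and residue field $k$ of characteristic $p>2$. (The paper \cite{Kal15} is written for $F$ of characteristic $0$; our own arguments do not use this.) We write $\ol F$ for a separable closure, and $\Gamma \supset W_F\supset I_F\supset P_F$ for the Galois, Weil, inertia and wild inertia groups. Fix a non-trivial character $\chi\co k\to\CC^\times$.

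\item $E=F(\varpi)$ is a ramified quadratic extension, with $\varpi^2$ a uniformizer of $F$. The unramified extensions of degree $d$ are $F_d$ and $E_d$, with residue field $k_d$. A unit of $F_d$ is a norm from $E_d$ exactly when it is a square in $F_d$.

\item $F^u$ and $E^u$ are the maximal unramified extensions, and $\OO^u$ is the ring of integers of $F^u$. The group $\Gal(E^u/F)$ is topologically generated by the Frobenius $\sigma$ fixing $E$ and the involution $\tau\co z\mapsto\ol z$ fixing $F^u$. They commute.

\item $\mrm{O}_n$ is the orthogonal group of the bilinear form $\sum_i x_iy_{n+1-i}$, and $X^*$ is the adjoint of a matrix $X$ for this form. The group $G=\mrm{U}_n$ is defined by $\ol g^*g=1$. Thus $G(E^u)=\GL_n(E^u)$, where $\sigma$ acts on entries and $\tau$ acts by $g\mapsto(\ol g^*)^{-1}$. In particular $\mrm{O}_n(F^u)\subset G(F^u)$.
\end{itemize}

\section{Epipelagic representations}\label{sec: reps}

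\subsection{The Moy--Prasad filtration}

Let $x$ be the vertex of the building of $G$ given by the lattice $\OO_E^n$. Its stabilizer is $G_x=G(F)\cap\GL_n(\OO_E)$, and $G_{x,0+}=G_{x,1/2}$ and $G_{x,1}$ are the kernels of reduction modulo $\varpi$ and $\varpi^2$. We have $G_x/G_{x,1/2}=\mrm{O}_n(k)$, and $1+\varpi X\mapsto X \bmod \varpi$ identifies $G_{x,1/2}/G_{x,1}$ with the space of self-adjoint matrices over $k$. By the trace pairing, a functional on this space is again a self-adjoint matrix $\lambda$. It gives a character of $G_{x,1/2}$,
\[
\chi_\lambda(1+\varpi X)=\chi(\Tr \lambda X).
\]
Here and below we leave reduction modulo $\varpi$ implicit inside $\chi$. It is classical that $\lambda$ is stable, in the sense of invariant theory, exactly when it has $n$ distinct eigenvalues in $\ol k$; see for instance \cite[\S 3.1]{Kal15}.

\subsection{Construction of the representations}

Let $\lambda$ be stable, with set of eigenvalues $\Delta\subset\ol k$. An orthogonal matrix commuting with $\lambda$ acts by a sign on each eigenline. So the stabilizer of $\lambda$ in $\mrm{O}_n(\ol k)$ is $D=\{\pm1\}^\Delta$, and its stabilizer $C_\lambda$ in $\mrm{O}_n(k)$ consists of the sign vectors that are constant on the $\sigma$-orbits in $\Delta$.

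The stabilizer $H_\lambda$ of $\chi_\lambda$ in $G_x$ is the preimage of $C_\lambda$. Since $G_{x,1/2}$ is pro-$p$, we have $H_\lambda= C_\lambda\ltimes G_{x,1/2}$, and all such splittings are conjugate. For $\psi\in C_\lambda^\vee$ put
\[
\chi_{\lambda,\psi}(cg)=\psi(c)\chi_\lambda(g) \quad (c\in C_\lambda,\ g\in G_{x,1/2}),
\qquad
\rho_{\lambda,\psi}=\ind_{H_\lambda}^{G(F)}\chi_{\lambda,\psi}.
\]

\subsection{Parametrization of orbits}

We call $\lambda$ and $\lambda'$ \emph{stably conjugate} if $\lambda'=g\lambda g^{-1}$ for some $g\in\mrm{O}_n(\ol k)$, or equivalently for some $g \in \SO_n(\ol k)$. They then have the same $\Delta$, which identifies $C_\lambda$ with $C_{\lambda'}$. Their relative position $[\lambda-\lambda']$ is the class of $t=g^{-1}\sigma(g)$ in $H^1(k,D)=D/(\sigma-1)D$. The standard pairing $D\times D\to\{\pm1\}$ identifies this group with $C_\lambda^\vee$. Explicitly,
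\begin{equation}\label{eq: position}
[\lambda-\lambda'](c)=t_A:=\prod_{a\in A}t_a, \qquad \text{where } A=\{a\in\Delta \co c_a=-1\}.
\end{equation}
Composing conjugations multiplies the vectors $t$, so $[\lambda-\lambda']=[\lambda-\lambda_0]-[\lambda'-\lambda_0]$ for any $\lambda_0$ in the same stable orbit.

\section{Kaletha's construction of $L$-packets}\label{sec: LLC}

We recall what we need from \cite{Kal15}, using the numbering of the published version.

\begin{defn}[{\cite[\S 5.1]{Kal15}}]\label{def: parameter}
A Langlands parameter $\varphi\co W_F\to{}^LG$ is \emph{epipelagic} if
\begin{enumerate}
\item the centralizer of $\varphi(P_F)$ in $\wh G$ is a maximal torus $\wh T$;
\item the action of $\varphi(I_F)$ on $\wh T$ is generated by a regular elliptic element, say of order $e$;
\item $\varphi(w)=(1,w)$ for all $w\in I_F^{1/e+}$.
\end{enumerate}
\end{defn}

The only regular elliptic element we shall have to recognize is inversion.

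\subsection{Step one: from parameters to characters}\label{ssec: step one}

Let $S_\varphi$ be the torus dual to $\wh T$ with the Galois action given by $\varphi$. Tamely ramified $\chi$-data exist for its roots, and any choice of them yields an $L$-embedding ${}^Lj\co{}^LS_\varphi\to{}^LG$ \cite[\S 2.6]{LS87}. Kaletha prescribes one choice \cite[\S 5.2]{Kal15}. We use only two features of these constructions.
\begin{enumerate}
\item[(a)] For any tame $\chi$-data, ${}^Lj$ is the identity on $\wh T$, and ${}^Lj(1,w)=(1,w)$ for $w\in P_F$.
\item[(b)] The prescribed $\chi$-data depend only on the Galois action on $\wh T$ and on $\varphi|_{P_F}$.
\end{enumerate}
With the prescribed choice, write $\varphi={}^Lj\circ\varphi_S$. Let $\xi_\varphi$ be the character of $S_\varphi(F)$ whose parameter is $\varphi_S$.

By a \emph{pair} we mean a maximal $F$-torus $S\subset G$ together with a character $\xi$ of $S(F)$. Two pairs $(S,\xi)$ and $(S',\xi')$ are \emph{stably conjugate} if, for some $h\in G(\ol F)$, the map $\Ad(h)$ is an $F$-isomorphism $S\to S'$ with $\xi'\circ\Ad(h)=\xi$. The inclusion $\wh T\subset\wh G$ determines a $G(\ol F)$-conjugacy class of embeddings $S_\varphi\to G$, and those defined over $F$ are called \emph{admissible}. They carry $(S_\varphi,\xi_\varphi)$ to the members of one stable class of pairs, which we denote by $\mathcal{S}_\varphi$.

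\subsection{Step two: the toral invariant}

Let $\alpha$ be a root of $S$ with $-\alpha\in\Gamma\alpha$. Let $F_\alpha\supset F_{\pm\alpha}$ be the fields of definition of $\alpha$ and of $\{\pm\alpha\}$. Let $\tau_\alpha$ be the involution of this quadratic extension, and $\kappa_\alpha$ the associated quadratic character of $F_{\pm\alpha}^\times$. The \emph{toral invariant} \cite[\S 4.1]{Kal15} is
\[
f_S(\alpha)=\kappa_\alpha\left(\frac{[X,\tau_\alpha X]}{H_\alpha}\right),
\]
where $X$ is any non-zero element of $\mf g_\alpha(F_\alpha)$ and $H_\alpha=d\alpha^\vee(1)$. It gives a character $\epsilon_S\co S(F)\to\{\pm1\}$, compatible with $G(F)$-conjugation. When inertia acts on $X^*(S)$ through $-1$, this character is
\begin{equation}\label{eq: epsilon}
\epsilon_S(\gamma)=\prod_{\alpha(\gamma)\equiv-1} f_S(\alpha).
\end{equation}
The product is over $\Gamma$-orbits of roots, and the congruence is modulo the maximal ideal; see \cite[\S 4.6, Lemma 4.12]{Kal15} or \cite[Definition 3.1]{FKS23}.

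\subsection{Step three: from characters to representations}

Call a pair $(S,\theta)$ \emph{generic} if it satisfies \cite[Conditions 3.3]{Kal15}. This means that $S$ is tame, that inertia acts on it through a regular elliptic element, of order $e$, and that $\theta$ has depth $1/e$ and is generic in the following sense: the functional that $\theta$ defines on $\mf s_{1/e}/\mf s_{2/e}$, extended by zero on the root spaces, has a maximal torus as its centralizer in the reductive quotient of $G$ over the splitting field of $S$.

Let $y$ be the point of the building attached to $S$, that is, the Galois-fixed point of its apartment. The extended functional gives a character of $G_{y,1/e}$. Together with $\theta$ it defines a character of $S(F)G_{y,1/e}$, whose compact induction $\pi(S,\theta)$ is irreducible \cite[\S 3.3]{Kal15}. Two generic pairs give isomorphic representations if and only if they are $G(F)$-conjugate \cite[Fact 3.8]{Kal15}.

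The packet of $\varphi$ is $\Pi_\varphi=\{\pi(S,\xi\epsilon_S) \co (S,\xi)\in\mathcal S_\varphi\}$. Therefore, for a generic pair $(S,\theta)$,
\begin{equation}\label{eq: membership}
\pi(S,\theta)\in\Pi_\varphi \iff (S,\theta\epsilon_S)\in\mathcal S_\varphi .
\end{equation}

\section{Calculation of the $L$-packets}\label{sec: calculation}

If $n=1$, then $G$ is a torus, the packets are singletons, and the character $\rho_{\lambda,\psi}$ determines $(\lambda,\psi)$. Stable conjugacy is equality, so Theorem \ref{main} is clear. From now on $n\geq2$.

\subsection{The anisotropic torus}\label{ssec: torus}

Lift $\lambda$ to a self-adjoint matrix $\wt\lambda$ over $\OO$. By Hensel's lemma its eigenvalues lie in $\OO^u$, and their differences are units. So $(\OO^u)^n$ is the orthogonal direct sum of the eigenlines. Every unit of $\OO^u$ is a square, so $(\OO^u)^n$ has an \emph{orthonormal} eigenbasis $(v_a)_{a\in\Delta}$. It is unique up to signs, and hence
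\begin{equation}\label{eq: signs}
\sigma(v_a)=\pm v_{\sigma a}.
\end{equation}

Let $S\subset G$ be the centralizer of $\varpi\wt\lambda\in\mf g(F)$. Then $S(E^u)$ consists of the matrices $z=(z_a)_{a \in \Delta}$ that are diagonal in this basis, and
\begin{equation}\label{eq: galois}
(\sigma z)_{\sigma a}=\sigma(z_a),\qquad (\tau z)_a=\ol{z_a}^{\,-1}.
\end{equation}
If $z\in S(F)$ then $z_a\ol{z_a}=1$, so $z_a\equiv\pm1 \pmod\varpi$. Thus
\[
S(F)=C_\lambda\times S_{1/2},
\]
where $C_\lambda$ is embedded as diagonal matrices of signs and $S_{1/2}=S(F)\cap G_{x,1/2}$. The restriction $\theta$ of $\chi_{\lambda,\psi}$ to $S(F)$ equals $\psi$ on $C_\lambda$, and on $S_{1/2}$ it is
\begin{equation}\label{eq: theta}
\theta\big((1+\varpi y_a)_a\big)=\chi\Big(\sum_{a\in\Delta}a\,y_a\Big).
\end{equation}
Put $\xi=\theta\epsilon_S$. By \eqref{eq: epsilon}, it agrees with $\theta$ on $S_{1/2}$.

The eigenvalues can be read off from $\xi$. Choose $r$ with $\Delta\subset k_r$, so that $E_r$ splits $S$. Let $\Nm\co S(E_r)\to S(F)$ be the norm, and let $\mu_a$ be the cocharacter that scales $v_a$ and fixes the other basis vectors. Let $y\in\OO_{E_r}$. By \eqref{eq: galois}, $\tau$ fixes $\mu_a(1+\varpi y)$ modulo $\varpi^2$, and $\sigma$ sends it to $\mu_{\sigma a}(1+\varpi\,\sigma y)$. So \eqref{eq: theta} gives
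\begin{equation}\label{eq: eigenvalue}
\xi\big(\Nm\mu_a(1+\varpi y)\big)=\chi\big(2\Tr_{k_r/k}(ay)\big).
\end{equation}
Since $p\neq2$, this function of $y$ determines $a$.

\begin{lemma}\label{lem: pair}
The pair $(S,\theta)$ is generic, and $\rho_{\lambda,\psi}=\pi(S,\theta)$. Moreover $(S,\xi)\in\mathcal S_\varphi$ for some epipelagic parameter $\varphi$.
\end{lemma}

\begin{proof}
Inertia acts on $X^*(S)$ through $-1$, so $e=2$. Some $a \in \Delta$ is non-zero, so $\theta$ has depth $1/2$ by \eqref{eq: theta} and \eqref{eq: eigenvalue}. The $v_a$ span the standard lattice, so $x$ lies in the apartment of $S$ and is the point attached to $S$. The functional $\lambda$ vanishes on the root spaces of $S$, so it is the extended functional of $\theta$. Its centralizer in $\GL_n(\ol k)$ is a maximal torus. As $S(F)G_{x,1/2}=H_\lambda$, the first assertion follows.

An ordering of $\Delta$ identifies $\wh S$ with the diagonal torus $\wh T$ of $\wh G=\GL_n(\CC)$, in such a way that the inclusion $S\subset G$ is admissible. Let $\varphi_S\co W_F\to{}^LS$ be the parameter of $\xi$. Take any tame $\chi$-data and set $\varphi={}^Lj\circ\varphi_S$. By \S\ref{ssec: step one}(a), $\varphi$ acts on $\wh T$ by the Galois action of $\wh S$, and $\varphi=\varphi_S$ on $P_F$.

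In the correspondence for tori \cite{Lan97}, restriction to $W_{E_r}$ matches composition with $\Nm$. So the $n$ diagonal entries of $\varphi|_{P_F}$ correspond, by class field theory, to the characters \eqref{eq: eigenvalue} of $1+\varpi\OO_{E_r}$. They are distinct, which gives condition (1) of Definition \ref{def: parameter}. Condition (2) holds with $e=2$. They are trivial on $1+\varpi^2\OO_{E_r}$, which is the image of $I_F^{1/2+}=I_{E_r}^{1+}$, and this gives (3).

Thus $\varphi$ is epipelagic for every choice of tame $\chi$-data. By \S\ref{ssec: step one}(b), the $\chi$-data prescribed for $\varphi$ do not depend on that choice. If we use them to define $\varphi$, then $\xi_\varphi=\xi$.
\end{proof}

\subsection{The toral invariant}\label{ssec: toral}

Let $(\lambda',\psi')$ be a second datum, and mark the objects attached to it with a prime. Suppose that $\Delta'=\Delta$, and define
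\[
g\in\mrm{O}_n(\OO^u)\subset G(F^u) \qquad\text{by}\qquad gv_a=v'_a \quad (a\in\Delta).
\]
The reduction of $g$ conjugates $\lambda$ to $\lambda'$. In particular, stable conjugacy of $\lambda$ and $\lambda'$ is equivalent to $\Delta=\Delta'$. By \eqref{eq: signs}, the matrix $t=g^{-1}\sigma(g)$ is diagonal in the basis $(v_a)$, with entries $t_a=\pm1$. These signs compute $[\lambda-\lambda']$ as in \eqref{eq: position}. Since $\det g=\pm1$, we have $\det t=1$.

Because $\tau(g)=g$ and $t\in S$, the isomorphism $\Ad(g)\co S\to S'$ is defined over $F$. It preserves the coordinates $z_a$. So it is the identity on $C_\lambda=C_{\lambda'}$, and by \eqref{eq: theta} it matches $\xi$ with $\xi'$ on $S_{1/2}$.

\begin{prop}\label{prop: toral}
For $c\in C_\lambda$ we have $\epsilon_{S'}(c)/\epsilon_S(c)=[\lambda-\lambda'](c)^n$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the subsets of $\Delta$ on which $c$ is $-1$ and $+1$. Both are stable under $\sigma$. The root $z\mapsto z_a/z_b$ takes the value $-1$ at $c$ exactly when $(a,b)$ lies in $A\times B$ or in $B\times A$, and $\tau$ exchanges these two sets. So the factors of \eqref{eq: epsilon}, for $S$ and for $S'$, are indexed by the $\sigma$-orbits in $A\times B$.

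Let $O$ be such an orbit, of size $d$. Let $\alpha$ be a root of $S$ belonging to it, and $\alpha'$ the corresponding root of $S'$. Then $F_\alpha=E_d$, $F_{\pm\alpha}=F_d$ and $\tau_\alpha=\tau$, and likewise for $\alpha'$. Take a non-zero $X\in\mf g_\alpha(E_d)$. From $\sigma^d(g)=g\,t\,\sigma(t)\cdots\sigma^{d-1}(t)$ we get
\[
\sigma^d(\Ad(g)X)=s\Ad(g)X,\qquad\text{where } s=\prod_{(a,b)\in O}t_at_b .
\]
Put $u=1$ if $s=1$, and let $u\in F^u$ be a square root of a non-square unit of $F_d$ if $s=-1$. In both cases $\sigma^d(u)=su$ and $\kappa_\alpha(u^2)=s$. Hence $X'=u\Ad(g)X$ lies in $\mf g_{\alpha'}(E_d)$. As $\tau$ fixes $u$ and $g$, we have $[X',\tau X']=u^2\Ad(g)[X,\tau X]$. Also $H_{\alpha'}=\Ad(g)H_\alpha$. Therefore
\begin{equation}\label{eq: one root}
f_{S'}(\alpha')/f_S(\alpha)=\kappa_\alpha(u^2)=\prod_{(a,b)\in O}t_at_b .
\end{equation}
Now multiply over all $O$. Since $t_At_B=\det t=1$,
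\[
\epsilon_{S'}(c)/\epsilon_S(c)=\prod_{(a,b)\in A\times B}t_at_b=t_A^{|B|}\,t_B^{|A|}=t_A^{\,n}. \qedhere
\]
\end{proof}

\subsection{Assembly of the $L$-packets}\label{ssec: assembly}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem: pair} and \eqref{eq: membership}, the representations $\rho_{\lambda,\psi}$ and $\rho_{\lambda',\psi'}$ share a packet if and only if $(S,\xi)$ and $(S',\xi')$ are stably conjugate.

Suppose that $h\in G(\ol F)=\GL_n(\ol F)$ gives such a conjugation. It sends the line through each $v_a$ to the line through some $v'_{a'}$, so $\Ad(h)\circ\mu_a=\mu'_{a'}$. Being defined over $F$ on $S$, the map $\Ad(h)$ commutes with the norm. So \eqref{eq: eigenvalue}, with $r$ chosen to serve for both tori, forces $a'=a$. Hence $\Delta'=\Delta$, and $\Ad(h)=\Ad(g)$ on $S$.

The two pairs are therefore stably conjugate if and only if $\Delta=\Delta'$ and $\xi'\circ\Ad(g)=\xi$. We saw in \S\ref{ssec: toral} that the first condition is the stable conjugacy of $\lambda$ and $\lambda'$, and that the second is then automatic on $S_{1/2}$. On $C_\lambda$ the second says that $\psi'(c)\epsilon_{S'}(c)=\psi(c)\epsilon_S(c)$ for all $c$. By Proposition \ref{prop: toral}, this is $\psi'-\psi=n[\lambda-\lambda']$.
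\end{proof}

\subsection{Two consequences}\label{ssec: cor}

Let $m$ be the number of $\sigma$-orbits in $\Delta$, so that $|C_\lambda|=2^m$.

\begin{cor}\label{cor: packet}
The packet of $\rho_{\lambda,\psi}$ consists of the $2^{m-1}$ representations $\rho_{\lambda',\,\psi+n[\lambda-\lambda']}$, where $\lambda'$ runs over the $\mrm{O}_n(k)$-orbits in the stable orbit of $\lambda$. For odd $n$, the characters which occur are those agreeing with $\psi$ at $-1$, each of them once.
\end{cor}

\begin{proof}
The orbits correspond to the kernel of $H^1(k,D)\to H^1(k,\mrm{O}_n)$. By Lang's theorem this consists of the classes with $\det t=1$, that is, of the $2^{m-1}$ characters of $C_\lambda$ trivial at $-1$. Different orbits give non-isomorphic representations. Indeed, an element of $G(F)$ conjugating the corresponding pairs fixes $x$, and it matches the eigenlines as in \S\ref{ssec: assembly}, so its reduction conjugates the functionals.

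On the other hand, the $G(F)$-classes of admissible embeddings correspond to the kernel of $H^1(F,S)\to H^1(F,G)$. The group $H^1(F,S)$ is a product of $m$ groups $F_d^\times/\Nm E_d^\times$ of order $2$, and the determinant maps each of them onto $H^1(F,\mrm{U}_1)=F^\times/\Nm E^\times$. So the packet has at most $2^{m-1}$ members.
\end{proof}

By \S\ref{ssec: step one}(a) and (b), the class $\mathcal S_\varphi$ determines $\varphi$ up to conjugacy, so each $\rho_{\lambda,\psi}$ has a well-defined parameter. Following \cite{FRT}, we take its image in ${}^L\SU_n$ as the parameter of $\rho_{\lambda,\psi}|_{\SU_n}$.

\begin{cor}\label{cor: SU}
The restrictions $\rho_{\lambda,\psi}|_{\SU_n}$ and $\rho_{\lambda',\psi'}|_{\SU_n}$ have the same parameter if and only if, for some scalar $\nu\in k$, the functionals $\lambda+\nu$ and $\lambda'$ are stably conjugate and
\[
\psi'-\psi=n\,[(\lambda+\nu)-\lambda'] \quad\text{on } C_\lambda\cap\SU_n .
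\]
\end{cor}

\begin{proof}
Two parameters have the same image exactly when, after conjugation, they differ by a cocycle valued in $Z(\wh G)$. Such a cocycle is the parameter of a character $\omega$ of $\mrm{U}_1(F)$, and multiplying by it twists the packet by $\omega\circ\det$ \cite[\S 5]{Kal15}. Our parameters are trivial on $I_F^{1/2+}$, so only those $\omega$ that are trivial modulo $\varpi^2$ can occur. They are given by $\omega(1+\varpi y)=\chi(\nu y)$ and $\omega(-1)=(-1)^i$, with $\nu\in k$ and $i\in\{0,1\}$, and then
\[
\rho_{\lambda,\psi}\otimes(\omega\circ\det)\cong\rho_{\lambda+\nu,\ \psi+i\det}.
\]
The characters of $C_\lambda = C_{\lambda+\nu}$ trivial on $C_\lambda\cap\SU_n$ are the multiples of $\det$, so the claim follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
These statements adjust \cite[Corollaries 1.4 and 1.10]{FRT}. In the former, only the characters with the given value at $-1$ should be listed. The latter concerns $\nu=0$, and allows a further shift by a character meant to represent $-1\in\wh G$. By the proof above that character is $\det$, which is trivial on $C_\lambda\cap\SU_n$. The formula given for it in \cite{FRT} agrees with $\det$ exactly when all the $\sigma$-orbits in $\Delta$ have odd size.
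\end{remark}

\begin{thebibliography}{Tam26}

\bibitem[FKS23]{FKS23}
J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023), 2241--2301.

\bibitem[FRT]{FRT}
T.~Feng, N.~Ronchetti and C.-C.~Tsai, \emph{Epipelagic Langlands parameters and L-packets for unitary groups}, arXiv:1711.02762.

\bibitem[Kal13]{Kal13}
T.~Kaletha, \emph{Genericity and contragredience in the local Langlands correspondence}, Algebra Number Theory \textbf{7} (2013), 2447--2474.

\bibitem[Kal15]{Kal15}
T.~Kaletha, \emph{Epipelagic $L$-packets and rectifying characters}, Invent. Math. \textbf{202} (2015), 1--89. Errata at \url{https://public.websites.umich.edu/~kaletha/errata.pdf}.

\bibitem[Lan97]{Lan97}
R.~P.~Langlands, \emph{Representations of abelian algebraic groups}, Pacific J. Math. \textbf{181} (1997), 231--250.

\bibitem[LS87]{LS87}
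R.~P.~Langlands and D.~Shelstad, \emph{On the definition of transfer factors}, Math. Ann. \textbf{278} (1987), 219--271.

\bibitem[RY14]{RY14}
M.~Reeder and J.-K.~Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014), 437--477.

\bibitem[Tam26]{Tam26}
G.~K.-F.~Tam, \emph{Endoscopic liftings and parameters of epipelagic representations for classical groups}, arXiv:2609.28189.

\end{thebibliography}

\end{document}
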